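\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\begin{document}

\title{The lifting problem for non-Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

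\begin{abstract}
We study when a separable cover of curves in characteristic $p$ lifts to
characteristic zero with the same monodromy group. We prove that every
degree $n$ cover with monodromy $A_n$ does, and we give a necessary and
sufficient condition for solvable covers of prime degree. In particular,
all degree $p$ covers with monodromy $\Z/p\rtimes\Z/m$ lift if and only if
$m\in\{1,2,3,4,6\}$. We deduce that every cover of degree at most $7$ lifts
with its monodromy. This bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}\label{Sintro}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a
\emph{cover} we mean a finite separable morphism $f\colon X\to Y$ of smooth,
connected, projective curves. If $f$ has degree $n$, its \emph{monodromy
group} is the Galois group of its Galois closure, regarded as a transitive
subgroup of $S_n$ up to conjugacy. Our subject is the following problem.

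\begin{prob}[The lifting problem with prescribed monodromy]\label{Plift}
Let $f$ be a cover over $k$ with monodromy group $G\subseteq S_n$. Is $f$
the special fiber of a finite morphism of smooth projective curves over a
finite extension of the Witt ring $W(k)$, whose geometric generic fiber
again has monodromy group $G$?
\end{prob}

If so, we say that $f$ \emph{lifts with its monodromy}. We call
$G\subseteq S_n$ an \emph{Oort permutation group} for $p$ if this holds for
all covers with monodromy group $G$ in characteristic $p$. It is well known
that $f$ always has some lift. The monodromy group of a lift contains $G$,
so $S_n$ is an Oort permutation group. For other groups, the difficulty is
to keep the monodromy from growing.

When $G$ acts regularly, Problem \ref{Plift} is Oort's lifting problem for
Galois covers (\cite{Oort}). That problem depends only on the inertia
groups, and an abstract group is called a \emph{local Oort group} for $p$ if
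all of its faithful actions on $k[[z]]$ lift to characteristic zero. We will
use the following results.

\begin{theorem}\label{Tknown}
The following are local Oort groups: cyclic groups, for all $p$
{\rm(}Obus--Wewers \cite{OW} and Pop \cite{Pop}{\rm)}; the dihedral group
$D_p$ of order $2p$, for $p$ odd {\rm(}Bouw--Wewers \cite{BW}{\rm)}; and,
for $p=2$, the groups $\Z/2\times\Z/2$ {\rm(}Pagot \cite{Pagot}{\rm)}, $A_4$
{\rm(}Obus \cite{ObA4}{\rm)} and $D_4$ {\rm(}Weaver \cite{Weaver}{\rm)}.
\end{theorem}

If the Galois closure of $f$ lifts, then $f$ lifts with its monodromy. But
local Oort groups are scarce (\cite{CGH08}, \cite{CGH11}). For example,
$(\Z/p)^2$ is not one for $p$ odd, and neither is a nonabelian
$\Z/p\rtimes\Z/m$ with $m>2$. Both occur as inertia groups inside
alternating groups. We show that $f$ very often lifts even though its Galois
closure does not.

\begin{theorem}\label{Talt}
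For all $n$ and $p$, the alternating group $A_n\subseteq S_n$ is an Oort
permutation group for $p$.
\end{theorem}

The solvable transitive groups of prime degree $\ell$ are the groups
$$F_{\ell,m}=\{x\mapsto ux+v \mid u,v\in\F_\ell,\ u^m=1\}
\cong\Z/\ell\rtimes\Z/m,\qquad m\mid \ell-1.$$
For these we solve Problem \ref{Plift} completely.

\begin{theorem}\label{Taff}
Let $f$ be a cover of prime degree $\ell$ with monodromy group $F_{\ell,m}$.
\begin{enumerate}[\rm (1)]
\item If $\ell\neq p$, then $f$ lifts with its monodromy.
\item If $\ell=p$, then $f$ lifts with its monodromy if and only if the
exponent of the different at each wildly ramified point lies in the additive
monoid generated by $p-1$ and the numbers $(p-1)(1-1/r)$ with $r\mid m$.
\item The group $F_{p,m}$ is an Oort permutation group for $p$ if and only
if $m\in\{1,2,3,4,6\}$.
\end{enumerate}
\end{theorem}

Part (1) follows at once from Theorem \ref{Tknown}; the content is in (2)
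and (3). Combining the theorems above gives the following.

\begin{theorem}\label{Tseven}
In every characteristic, every cover of degree at most $7$ lifts with its
monodromy.
\end{theorem}

This fails in degree $8$. In characteristic $2$, the cover $z\mapsto z^8+z$
is Galois with group $(\Z/2)^3$, and this group does not act faithfully on
$\PP^1$ in characteristic zero.

We know of no earlier treatment of Problem \ref{Plift} for wild non-Galois
covers, apart from the case $G=S_n$ and the consequences of the Galois case.
(See \cite{Ted} for a dynamical variant.) The Galois results closest to ours
are the following. Obus showed that all Galois covers with group $A_4$ or
$A_5$ lift (\cite{ObA4}), which gives Theorem \ref{Talt} for $n=4,5$. Bouw,
Wewers and Zapponi showed that an action of $F_{p,r}$ on $k[[z]]$ with lower
ramification break $h$ lifts exactly when $h\equiv-1\pmod r$ (\cite{BWZ}).
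This gives the cases of Theorem \ref{Taff}(2) in which each exponent can be
written with at most one summand other than $p-1$.

Our proofs view a local cover with monodromy in $G$ as an arc on the
quotient $\Aff^n/G$. For $G=A_n$ the quotient is a hypersurface. We pass to
a finite-dimensional model of its arc space, of the kind introduced by
Drinfeld (\cite{Dr}), and show by counting dimensions that no relevant
component lies in characteristic $p$. The count is in the spirit of Serre's
mass formula (\cite{Serre}) and of Yasuda's estimates for quotients by
permutation groups (\cite{Yas}). For $G=F_{p,m}$ we use Pop's method of
first deforming in characteristic $p$ (\cite{Pop}, see also \cite{ObA4} and
\cite{Weaver}). We split a wild point into smaller ones until a certain
inequality holds. The same inequality then allows us to construct a lift
directly from a logarithmic differential form. Forms of this kind are the
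deformation data of \cite{BW} and \cite{BWZ}. They have recently been used
in \cite{SWZ} to construct non-Galois covers of prime degree in
characteristic zero.

Here is one consequence of Theorem \ref{Talt}.

\begin{corollary}\label{Cdensity}
There is a set of positive integers $n$ of density one such that, in every
characteristic, every indecomposable cover of degree $n$ lifts with its
monodromy.
\end{corollary}

\begin{proof}
An indecomposable cover has primitive monodromy group. By \cite{CNT}, for
$n$ in a set of density one, the only primitive groups of degree $n$ are
$A_n$ and $S_n$.
\end{proof}

\subsection{Conventions/Notation}
We write $W=W(k)$. The ring $R$ is the valuation ring of a finite extension
$K$ of $\Frac(W)$, which we enlarge when necessary. It has uniformizer $\pi$
and valuation $v$, with $v(p)=1$. For $g\in S_n$, the \emph{index} $\ind(g)$
is $n$ minus the number of orbits of $g$.

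Let $G\subseteq S_n$. A \emph{$G$-torsor} over a field $F$ is a continuous
homomorphism $\rho$ from the absolute Galois group of $F$ to $G$, up to
conjugacy in $G$. It need not be surjective. We write $E_\rho$ for the
associated \'etale $F$-algebra of degree $n$.

We will use the following standard fact twice.
\begin{equation}\label{Equasi}
\parbox{0.85\textwidth}{If $\Lambda$ is a finitely generated $W$-algebra
that is a domain of characteristic zero, then every $W$-algebra map
$\Lambda\to k$ lifts to a map $\Lambda\to R$, for some $R$.}
\end{equation}
Indeed, extend $p$ to a system of parameters $p,x_1,\dots,x_s$ of the
completed local ring, and normalize a one-dimensional component of the
quotient by $(x_1,\dots,x_s)$.

\section{Local $G$-covers}\label{Slocal}

Fix a subgroup $G\subseteq S_n$, not necessarily transitive.

\subsection{Models and lifts}
A \emph{local $G$-cover} is a $G$-torsor $\rho$ over $k((t))$. We write
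$B_\rho$ for the integral closure of $k[[t]]$ in $E_\rho$, and $d(\rho)$ for
the valuation of its discriminant. The image of $\rho$ has a normal Sylow
$p$-subgroup with cyclic quotient.

Let $\mc O$ be $R$ or $k[[\varpi]]$, with uniformizer $\pi$. A \emph{model}
of $\rho$ over $\mc O$ is a $G$-torsor $\tilde\rho$ over
$\Frac(\mc O[[T]])$ that is unramified at the prime $(\pi)$ and reduces to
$\rho$ there, with $T$ reducing to $t$. Let $\mc B$ be the integral closure
of $\mc O[[T]]$ in $E_{\tilde\rho}$. It is normal of dimension two, and
hence free over $\mc O[[T]]$. Let $d(\tilde\rho)$ be the Weierstrass degree
of its discriminant. If $\mc O=R$, then
\begin{equation}\label{Eindex}
d(\tilde\rho)=\sum_x\ind(g_x),
\end{equation}
where $x$ runs over the geometric branch points in the open unit disc and
$g_x$ generates an inertia group at $x$.

A model over $R$ is a \emph{lift} of $\rho$ if $\mc B/\pi\mc B=B_\rho$. We
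say that $G$ is \emph{locally Oort} (for $p$) if all local $G$-covers in
characteristic $p$ lift. The next lemma is the usual different criterion
(cf.\ \cite[I, 3.4]{GM}).

\begin{lemma}\label{Ldiff}
For any model we have $d(\tilde\rho)\geq d(\rho)$, with equality if and only
if $\mc B/\pi\mc B=B_\rho$.
\end{lemma}

\begin{proof}
The ring $\mc B/\pi\mc B$ is an order in $E_\rho$ whose discriminant has
valuation $d(\tilde\rho)$. So $d(\tilde\rho)-d(\rho)$ is twice its colength
in $B_\rho$.
\end{proof}

Whether $\rho$ lifts depends on $G$, and not only on the image of $\rho$. If
$\rho$ lifts as an $H$-cover for some $H\subseteq G$, then it lifts as a
$G$-cover. Liftability is unaffected by conjugating by the normalizer of $G$
in $S_n$. It is also unaffected by $k$-automorphisms of $k[[t]]$, as these
lift to $R[[T]]$.

\begin{lemma}\label{Lperm}
\begin{enumerate}[\rm (1)]
\item If the image of $\rho$ is a local Oort group, then $\rho$ lifts. In
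particular, tame local $G$-covers lift.
\item If $G_1\subseteq S_a$ and $G_2\subseteq S_b$ are locally Oort, then so
are $G_1\times G_2\subseteq S_{a+b}$ and $G_1\wr G_2\subseteq S_{ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift the action of the image $I$ of $\rho$ on $k[[z]]$ to $R[[Z]]$. This
gives a model for which $\mc B$ is a product of rings $R[[Z]]^H$ with
$H\subseteq I$. Such a ring is the power series ring in the $H$-norm of $Z$,
so it reduces to $k[[z]]^H$.

(2) The case of products is clear. A $G_1\wr G_2$-torsor is the same as a
$G_2$-torsor $\rho_2$ together with a $G_1$-torsor over each factor of
$E_{\rho_2}$. Lift $\rho_2$ first. Its ring $\mc B$ is a product of power
series rings over $R$, and we lift the $G_1$-torsors over these.
\end{proof}

\subsection{Presentations}
Let $Q=\Spec\Z[X_1,\dots,X_n]^G$. It has finite type over $\Z$. The
coefficients of $\prod_i(X-X_i)$ are functions on $Q$, so a point
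$\gamma\in Q(\Lambda)$ determines a monic polynomial
$P_\gamma\in\Lambda[X]$. The map $\Aff^n\to Q$ is an \'etale $G$-torsor
where the discriminant of this polynomial is invertible.

Let $\rho$ be a $G$-torsor over $F$ and let $x\in E_\rho$. Evaluating
invariants at the $n$ conjugates of $x$ gives a point
$\gamma(\rho,x)\in Q(F)$. If $x$ is integral over a normal domain $\Lambda$
with fraction field $F$, this point lies in $Q(\Lambda)$. If $x$ generates
$E_\rho$, then $\rho$ is the fiber of $\Aff^n\to Q$ over this point.

A \emph{presentation} of a local $G$-cover $\rho$ is a point
$\gamma(\rho,x)\in Q(k[[t]])$ such that $B_\rho=k[[t]][x]$. Presentations
exist: if $B_\rho=\prod_i k[[z_i]]$, take $x=(c_i+z_i)_i$ with distinct
$c_i\in k$.

\begin{lemma}\label{Larc}
If some presentation of $\rho$ is the reduction of a point
$\tilde\gamma\in Q(R[[T]])$, then $\rho$ lifts.
\end{lemma}

\begin{proof}
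The discriminant of $P_{\tilde\gamma}$ is a unit at $(\pi)$, so pulling back
$\Aff^n\to Q$ gives a model of $\rho$. The ring
$R[[T]][X]/(P_{\tilde\gamma})$ is flat over $R$ and has regular reduction
$B_\rho$. It is therefore regular, and so it equals $\mc B$.
\end{proof}

For instance, $S_n$ is locally Oort, since in that case $Q$ is an affine
space.

\subsection{The local-global principle}
The following is proved by the same patching argument as in the Galois case
(see \cite[Theorem 2.2]{CGH08}).

\begin{prop}\label{Ppatch}
Let $\mc Y$ be a smooth projective curve over $W$ with connected special
fiber $Y$. Let $\sigma$ be a $G$-torsor over $k(Y)$, and let $X$ be the
normalization of $Y$ in $E_\sigma$. Suppose that the local $G$-cover given
by $\sigma$ at each closed point of $Y$ lifts. Then, for some $R$, there is
a $G$-torsor $\tilde\sigma$ over the function field of $\mc Y_R$, unramified
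along $Y$ with reduction $\sigma$, such that the normalization $\mc X$ of
$\mc Y_R$ in $E_{\tilde\sigma}$ has special fiber $X$.
\end{prop}

\begin{proof}
Let $U\subset Y$ be a nonempty affine open set over which $\sigma$ is
unramified. The resulting \'etale $G$-torsor on $U$ lifts uniquely to the
formal completion of $\mc Y_R$ along $U$. For $y\in Y\setminus U$, identify
the completed local ring of $\mc Y_R$ at $y$ with $R[[T]]$. Take its
integral closure in the $G$-Galois algebra of a local lift. This is a finite
free algebra with $G$-action.

Over the $\pi$-adic completion of $R[[T]][T^{-1}]$, these two objects become
\'etale $G$-torsors with the same reduction. The identification of their
reductions lifts uniquely to an isomorphism. By formal patching
(\cite{HS}), they glue to a finite flat $\mc Y_R$-scheme with $G$-action.
Let $\tilde\sigma$ be its fiber over the generic point. Normalization
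commutes with completion, so the special fiber of $\mc X$ is smooth. It
agrees with $X$ over $U$, and hence equals $X$.
\end{proof}

\begin{corollary}\label{Clg}
A cover $f\colon X\to Y$ with monodromy group $G$ lifts with its monodromy
if and only if its local $G$-covers all lift. In particular, a transitive
locally Oort group is an Oort permutation group.
\end{corollary}

\begin{proof}
Let $\sigma$ be the surjective $G$-torsor attached to $f$. Suppose that the
local covers lift. Lift $Y$ to $W$ and apply Proposition \ref{Ppatch}. Over
every finite extension of $K$, the image of $\tilde\sigma$ contains the
image of its reduction, which is $G$. So the geometric monodromy group is
$G$.

Conversely, suppose that $f$ lifts with its monodromy. After enlarging $R$,
the generic fiber of the lift is given by a $G$-torsor $\tilde\sigma$. It is
unramified along $Y$ because $f$ is separable. Its reduction is conjugate to
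$\sigma$ by an element of $S_n$, and this element normalizes $G$ because
$\sigma$ is surjective. So we may assume that the reduction is $\sigma$.
Completing at the closed points of $Y$ gives the local lifts.
\end{proof}

\section{Alternating groups}\label{Salt}

In this section $G=A_n$ with $n\geq2$. Write
$P_a=X^n+a_1X^{n-1}+\dots+a_n$ for $\prod_i(X-X_i)$, and let $\Delta(a)$ be
its discriminant. Let $y$ be the sum of the $A_n$-orbit of
$\prod_iX_i^{i-1}$. The difference between $y$ and its conjugate under an
odd permutation is the Vandermonde determinant. It follows that $1,y$ is a
basis of $\Z[X_1,\dots,X_n]^{A_n}$ over $\Z[a]=\Z[a_1,\dots,a_n]$. Thus $Q$
is the hypersurface
$$\Phi(a,y):=y^2-\alpha(a)y+\beta(a)=0$$
for certain $\alpha,\beta\in\Z[a]$. Set $\delta(a,y)=2y-\alpha(a)$. We have
the polynomial identities
\begin{equation}\label{Eids}
\Delta=\delta^2-4\Phi,\qquad
\Phi(a,y+w)=\Phi(a,y)+\delta(a,y)w+w^2.
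\end{equation}

For $e\geq1$, regard $J_e=(k[t]/t^{2e})^n$ as an affine space of dimension
$2en$. Let $\Sigma_e\subseteq J_e$ be the set of classes of those
$a\in k[[t]]^n$ such that
\begin{enumerate}[\rm (i)]
\item the ring $k[[t]][X]/(P_a)$ is regular, and
\item there is $y\in k[[t]]$ with $t^e\mid\delta(a,y)$ and
$t^{2e}\mid\Phi(a,y)$.
\end{enumerate}

\begin{lemma}\label{Lcodim}
The closure of $\Sigma_e$ has codimension at least $e+1$ in $J_e$.
\end{lemma}

\begin{proof}
Let $a$ satisfy (i) and (ii). By Hensel's lemma,
$P_a=\prod_iP_i(X-c_i)$, where the $c_i\in k$ are distinct and
$$P_i=X^{n_i}+\sum_{j\geq1}\ \sum_{0\leq l<n_i}u_{ijl}\,t^jX^l.$$
By (i), the polynomial $P_i$ is Eisenstein whenever $n_i\geq2$. Let
$d_i\leq\infty$ be the valuation of its discriminant. If $p\nmid n_i$, then
$d_i=n_i-1$. If $p\mid n_i$, then the nonzero terms of $P_i'$ have distinct
valuations at a root of $P_i$, so
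$$d_i=\min\{n_ij+l-1\mid p\nmid l,\ u_{ijl}\neq0\}.$$
By (ii) and (\ref{Eids}), we have $\sum_id_i=\ord\Delta(a)\geq2e$. Put
$s_i=\min(d_i,2e+1)$. Then $\sum_is_i\geq2e$ as well.

There are finitely many possibilities for the list of pairs $(n_i,s_i)$, and
we fix one. Let $z_i$ be the number of integers in $[n_i,s_i]$ that are
prime to $p$. It is zero if $p\nmid n_i$. If $p\mid n_i$, each such integer
has the form $n_ij+l$ with $1\leq j\leq e$ and $p\nmid l$, and the
corresponding $u_{ijl}$ vanishes. The class of $a$ in $J_e$ is a polynomial
function of the $c_i$ and of the remaining $u_{ijl}$ with $j<2e$. The number
of these parameters is
$$2en-\sum_i\kappa_i,\qquad\text{where }\kappa_i=n_i-1+z_i.$$

Now $\kappa_i$ is at least the number of integers in $[1,s_i]$ that are
prime to $p$ or less than $n_i$. So $\kappa_i\geq s_i/2$. The inequality is
strict if $p$ is odd and $n_i\geq2$. It is also strict if $p=2$ and
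$n_i\geq3$, since then the integer $2$ is counted. Hence
$\sum_i\kappa_i\geq e+1$, unless $p=2$, all $n_i\leq2$, and $\sum_is_i=2e$.

In that remaining case $\sum_i\kappa_i\geq e$, so it is enough to find one
nontrivial relation among the parameters. We have $s_i=d_i$ for all $i$, and
$\Delta=\delta^2$ has valuation exactly $2e$. The equation
$w^2+w+\Phi(a,y)/\delta^2=0$ has a solution in $k[[t]]$, and then
$\Phi(a,y+\delta w)=0$. So the Galois group of $P_a$ lies in $A_n$. For
$n_i=2$, write $P_i=X^2+b_iX+b_i'$, where $\ord b_i=d_i/2$ and
$\ord b_i'=1$. The sign character is the Artin--Schreier class of
$\sum_ib_i'/b_i^2$, and it is trivial. The $i$th term has a pole of odd
order $d_i-1$. So the poles of highest order cancel, which says that
$$\sum_{i:\ d_i\text{ maximal}}u_{i,1,0}/u_{i,d_i/2,1}^2=0.$$
This is the required relation.
\end{proof}

\begin{prop}\label{Palt}
The group $A_n\subseteq S_n$ is locally Oort for every $p$.
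\end{prop}

\begin{proof}
Let $(a^0,y^0)\in Q(k[[t]])$ be a presentation of a local $A_n$-cover
$\rho$, and let $e=\ord\delta(a^0,y^0)$. If $e=0$, then $\rho$ is
unramified, so assume $e\geq1$.

Let $V$ be the affine $W$-scheme parametrizing triples $(q,a,y)$, where $q$
is a monic polynomial in $T$ of degree $e$, where $a_1,\dots,a_n,y$ are
polynomials in $T$ of degree less than $2e$, and where
\begin{equation}\label{EV}
q\mid\delta(a,y),\qquad q^2\mid\Phi(a,y).
\end{equation}
It is defined by $3e$ equations in an affine space of relative dimension
$e+2e(n+1)$. Taking $q=t^e$ and truncating $(a^0,y^0)$ gives a point
$x_0\in V(k)$. The local ring of $V$ at $x_0$ has dimension at least
$2en+1$.

We claim that $V_k$ has dimension at most $2en$ at $x_0$. Let
$V'\subseteq V_k$ be the set where the polynomials $q$, $P_a$,
$\partial P_a/\partial X$ and $\partial P_a/\partial t$ have no common zero
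in the $(t,X)$-plane. It contains $x_0$. It is open, because the scheme
$q=P_a=0$ is finite over $V_k$. Consider the points of $V'$ at which
$q=\prod_{j=1}^l(t-b_j)^{e_j}$, with distinct $b_j$ and given multiplicities
$e_j$. These $q$ form a variety of dimension $l$. Fix $q$. The Chinese
remainder theorem identifies the space of all $a$ with $\prod_jJ_{e_j}$, and
our $a$ lies in $\prod_j\Sigma_{e_j}$. By Lemma \ref{Lcodim}, it varies in a
set of dimension at most $2en-e-l$. Now fix $a$ as well. If both $y$ and
$y+w$ satisfy (\ref{EV}), then $q^2\mid w(w+\delta)$ and $q\mid\delta$,
which forces $q\mid w$. So $y$ varies in a set of dimension at most $e$. The
total is at most $2en$, proving the claim.

Thus some irreducible component of $V$ through $x_0$ is not contained in
$V_k$. By (\ref{Equasi}), the point $x_0$ lifts to $(q,a,y)\in V(R)$. By
adding multiples of $q^2$ in $R[[T]]$ to $a$ and $y$, we arrange that
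$(a,y)$ reduces to $(a^0,y^0)$. The conditions (\ref{EV}) still hold in
$R[[T]]$. Reducing modulo $\pi$ shows that $\delta=\delta(a,y)$ is a unit
times $q$, and that $\Phi(a,y)/\delta^2\in\pi R[[T]]$. By Hensel's lemma
there is $w\in\pi R[[T]]$ with $w^2+w+\Phi(a,y)/\delta^2=0$. Then
$(a,y+\delta w)$ is a point of $Q(R[[T]])$ reducing to $(a^0,y^0)$. Apply
Lemma \ref{Larc}.
\end{proof}

Theorem \ref{Talt} follows from Proposition \ref{Palt} and Corollary
\ref{Clg}.

\section{Deformations in characteristic $p$}\label{Sdef}

\subsection{Specialization}
We first give a version of Pop's specialization argument (\cite[\S4]{Pop})
for an arbitrary $G\subseteq S_n$. Let $F=k((\varpi))$, and let $k'$ be an
algebraic closure of $F$.

\begin{prop}\label{Pspec}
Let $\sigma$ be a $G$-torsor over $F(t)$ that is unramified at the prime
$(\varpi)$ of $k[[\varpi]][t]$. Let $\rho$ be the local $G$-cover at $t=0$
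of its reduction. For $b\in\PP^1(k')$, let $\rho_b$ be the local $G$-cover
at $b$ of the base change $\sigma'$ of $\sigma$ to $k'(t)$. Then
$$\sum_{|b|<1}d(\rho_b)\geq d(\rho).$$
If equality holds and $\rho_b$ lifts for every $b\in\PP^1(k')$, then $\rho$
lifts.
\end{prop}

\begin{proof}
Let $\mc B$ be the integral closure of $k[[\varpi]][t]$ in $E_\sigma$. After
replacing $F$ by a finite extension, we may assume that $\mc B\otimes F$ is
smooth over $F$. The inequality is then Lemma \ref{Ldiff}, applied to the
completion at $(\varpi,t)$. If equality holds, the same lemma gives
$\mc B/(\varpi,t)=B_\rho/(t)$. Choose $x\in\mc B$ whose image generates
this $k$-algebra. Then
$\gamma=\gamma(\sigma,x)\in Q(k[[\varpi]][t])$ reduces modulo $\varpi$ to a
presentation of $\rho$.

Apply Proposition \ref{Ppatch} to $\sigma'$ and the projective line. We
obtain a finite extension $R'$ of $W(k')$ and a $G$-torsor $\tilde\sigma$
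reducing to $\sigma'$, such that the integral closure of $R'[T]$ in
$E_{\tilde\sigma}$ reduces to $\mc B\otimes k'$. Lift $x$ to an element
$\tilde x$ of this integral closure. Then
$\tilde\gamma=\gamma(\tilde\sigma,\tilde x)\in Q(R'[T])$ reduces to the
image of $\gamma$ in $Q(k'[t])$.

Embed $Q$ in an affine space. The point $\tilde\gamma$ is then a finite list
of polynomials. Let $\Lambda\subseteq R'$ be the $W$-algebra generated by
their coefficients, so that $\tilde\gamma\in Q(\Lambda[T])$. The reduction
map $\Lambda\to k'$ has image in $k[[\varpi]]$. Setting $\varpi=0$ gives a
map $\Lambda\to k$, which lifts to $\Lambda\to R$ by (\ref{Equasi}). The
image of $\tilde\gamma$ in $Q(R[T])$ reduces to our presentation of $\rho$.
Apply Lemma \ref{Larc}.
\end{proof}

\subsection{Extensions of degree $p$}
From here through \S\ref{Sbase}, we take $G=F_{p,m}$ and $\mu=(p-1)/m$. The
set of indices of nontrivial elements of $G$ is
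$$\mc I=\{p-1\}\cup\{(p-1)(1-1/r)\mid r\text{ divides }m,\ r>1\}.$$
Its elements are multiples of $\mu$ lying between $(p-1)/2$ and $p-1$. Let
$\mc S$ be the additive monoid generated by $\mc I$. Note that a local
$G$-cover $\rho$ is wild exactly when $E_\rho$ is a field.

\begin{lemma}\label{Lnormal}
Let $E/k((t))$ be a separable field extension of degree $p$, whose
discriminant has valuation $d$. After a change of the uniformizer $t$, its
Galois closure is given by
$$\tau^r=1/t,\qquad y^p-y=\tau^h,$$
where $r\mid p-1$ and $h>0$ is prime to $pr$. Moreover,
$d=(p-1)(1+h/r)$. In particular, $d\geq p$ and $p\nmid d+1$.
\end{lemma}

\begin{proof}
The Galois group is solvable and transitive, so it is $F_{p,r}$ for some
$r$. The fixed field of the translations is $k((1/\tau))$ with $\tau^r=1/t$.
The Artin--Schreier class of the Galois closure over this field has a unique
representative that is a polynomial in $\tau$ with all exponents prime to
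$p$. This representative is an eigenvector for a faithful character of
$\Z/r$. So it equals $\tau^hu$ with $u\in k[[t]]^\times$ and $h$ prime to
$pr$. Replace $\tau$ by $\tau u^{1/h}$. Computing the different of the
Galois closure in two ways gives $(h+1)(p-1)+p(r-1)=rd+(r-1)$, which is the
formula for $d$.
\end{proof}

\begin{corollary}\label{Conlyd}
If one wild local $G$-cover $\rho$ over $k$ with $d(\rho)=d$ lifts, then
they all do.
\end{corollary}

\begin{proof}
The number $d$ determines $h$ and $r$. So two such covers differ by an
automorphism of $k[[t]]$ and by conjugation by an element of $S_p$. This
element normalizes the group of translations. Hence it lies in $F_{p,p-1}$,
and so it normalizes $G$.
\end{proof}

\begin{lemma}\label{Lbound}
Let $A,C\in k[[t]]$ with $a:=\ord A\in\mc S$ and $\ord C>a$. Let $d$ be the
valuation of the discriminant of the maximal order of
$E=k((t))[x]/(x^p-Ax-C)$. Then $d\leq a$. If $\ord C=a+1$, $a\geq p$ and
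$p\nmid a+1$, then $E$ is a field and $d=a$.
\end{lemma}

\begin{proof}
Let $s^{p-1}=A$ and $x=sy$. The equation becomes $y^p-y=C/s^p$. The $t$-adic
valuation of $C/s^p$ is at least $-j$, where $j=a/(p-1)-1$.

Suppose that $E$ is a field. The ratio $h/r$ of Lemma \ref{Lnormal} is the
least $t$-adic pole order of a representative of this Artin--Schreier class.
So $h/r\leq j$, which means $d\leq a$. Under the additional hypotheses, the
pole order is exactly $j$, and $(p-1)j=a+1-p$ is positive and prime to $p$.
In that case the class is nontrivial and $h/r=j$.

Suppose that $E$ is not a field. Then the Galois group is a subgroup of
$F_{p,p-1}$ of order prime to $p$, so it fixes a root. After translating by
this root, the equation is $x(x^{p-1}-A)=0$. Thus $d=p-1-\gcd(a,p-1)$. This
is at most $a$ if $a\geq p-1$. Otherwise $a$ is zero or belongs to $\mc I$,
and then $d=a$.
\end{proof}

\subsection{Splitting a wild point}\label{Ssplit}
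Let $d=d(\rho)$ for a wild local $G$-cover $\rho$, and suppose that
$d\in\mc S$. Write
$$d=e_1+\dots+e_N\quad\text{with }e_i\in\mc I,\qquad\text{and set}\qquad
\nu=\sum_{i=1}^N(p-e_i)=Np-d.$$
Since $d\geq p$, we have $\nu\geq N\geq2$. Since $p\nmid d+1$, we have
$\nu\neq p+1$. Let $w=\lfloor(d+1)/p\rfloor$. It is the number of integers
$j\in[0,d]$ with $p\mid j+1$. Then
\begin{equation}\label{Ew}
w\leq N-2\ \text{ if }\ \nu\geq p+2,\qquad\qquad
w=N-1\ \text{ if }\ \nu\leq p.
\end{equation}

\begin{prop}\label{Psplit}
Suppose that $\nu\geq p+2$. Suppose also that every wild local $G$-cover
$\rho'$ with $d(\rho')\in\mc S$ and $d(\rho')<d$ lifts, over every
algebraically closed field of characteristic $p$. Then $\rho$ lifts.
\end{prop}

\begin{proof}
Let $b_2,\dots,b_N,c_1,\dots,c_N$ be variables over $k$, and let $b_1=0$.
Define polynomials in $t$ by
$$A=\prod_{i=1}^N(t-b_i)^{e_i},\qquad
D=A\cdot\Bigl(1-\sum_{i=1}^N\frac{e_ic_i}{t-b_i}\Bigr)=\sum_{j=0}^dD_jt^j,
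\qquad C=\sum_{p\nmid j+1}\frac{D_j}{j+1}\,t^{j+1}.$$
Consider the equations
$$D_j=0\quad\text{for }p\mid j+1,\qquad\qquad
C(b_i)=c_i^p\quad\text{for }1\leq i\leq N.$$
They hold at the origin. By (\ref{Ew}), there are at most $2N-2$ of them, in
$2N-1$ variables. So there is a curve of solutions through the origin, and
hence a nonzero solution with all $b_i,c_i\in\varpi k[[\varpi]]$. Fix such a
solution. Then $C'=D$. The $b_i$ are not all zero, since otherwise
$c_i^p=C(0)=0$ for all $i$.

The polynomial $A$ is a $\mu$th power, so we can choose $s$ with $s^{p-1}=A$
and $s^m\in F(t)$. The roots of
$$x^p-Ax-C$$
are $x_0+is$ for $i\in\F_p$. With this labeling they define a $G$-torsor
$\sigma$ over $F(t)$. The discriminant is $\pm A^p$, so $\sigma$ is
unramified at $(\varpi)$. The reduction is $x^p-t^dx-t^{d+1}/(d+1)$. By
Lemma \ref{Lbound}, its local $G$-cover at $t=0$ is wild with discriminant
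of valuation $d$. By Corollary \ref{Conlyd}, we may assume that this local
cover is $\rho$.

We now examine the covers $\rho_b$ of Proposition \ref{Pspec}. At $\infty$,
the function $C/s^p$ vanishes, because $d+1<pd/(p-1)$. So $\rho_\infty$ is
tame. At finite points other than the $b_i$, the cover is unramified. Let
$b$ be one of the $b_i$, let $J=\{i\mid b_i=b\}$, and let
$a=\sum_{i\in J}e_i$. Then $a\in\mc S$ and $a<d$. The $c_i$ with $i\in J$
all have $p$th power $C(b)$, so they have a common value $c$. Substituting
$x+c$ for $x$ replaces $C$ by $C_1=C-c^p+cA$. We have $C_1(b)=0$, and
$$C_1'=D+cA'=A\cdot\Bigl(1-\sum_{i\notin J}\frac{e_i(c_i-c)}{t-b_i}\Bigr)$$
vanishes to order at least $a$ at $b$. Hence
$C_1\equiv g^p\pmod{(t-b)^{a+1}}$ for some $g\in k'[t]$ with $g(b)=0$.
Substituting $x+g$ for $x$ replaces $C_1$ by $C_1-g^p+Ag$, which vanishes to
order greater than $a$ at $b$. By Lemma \ref{Lbound}, $d(\rho_b)\leq a$.

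As $b$ varies, the numbers $a$ add up to $d$. So the inequality of
Proposition \ref{Pspec} is an equality, and $d(\rho_b)=a$ for each such $b$.
Thus every $\rho_b$ either is tame or lifts by hypothesis. Proposition
\ref{Pspec} shows that $\rho$ lifts.
\end{proof}

\section{Construction of lifts}\label{Sbase}

We keep the notation of \S\ref{Ssplit}, and treat the remaining case.

\begin{prop}\label{Pbase}
If $\nu\leq p$, then $\rho$ lifts.
\end{prop}

Assume $\nu\leq p$ throughout this section. Set $\theta_i=1-e_i/(p-1)$, so
that $\theta_i$ is $0$ or $1/r_i$ with $r_i\mid m$. Let
$\Theta=\sum_i\theta_i$, and let $h$ and $r$ be as in Lemma \ref{Lnormal}.
Then
\begin{equation}\label{ETheta}
\nu=N+(p-1)\Theta,\qquad h/r=N-1-\Theta,\qquad 0\leq\Theta<1.
\end{equation}
The last inequality holds because $N\geq2$ and $\nu\leq p$. Write $\mc C$
for the Cartier operator.

\begin{lemma}\label{Lcartier}
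There are distinct $b_1,\dots,b_N\in k$ and $c\in k^\times$ such that
$A=c\prod_i(t-b_i)^{e_i}$ satisfies $\mc C(A\,dt)=dt$.
\end{lemma}

\begin{proof}
Let $b_1=0$ and $A_0=\prod_i(t-b_i)^{e_i}=\sum_j\alpha_jt^j$. By (\ref{Ew}),
$$\mc C(A_0\,dt)=\sum_{i=1}^{N-1}\alpha_{ip-1}^{1/p}\,t^{i-1}dt.$$
The $\alpha_{ip-1}$ with $2\leq i\leq N-1$ are $N-2$ homogeneous polynomials
of positive degree in the $N-1$ variables $b_2,\dots,b_N$. Choose a nonzero
common zero. Then $\mc C(A_0\,dt)=c_0\,dt$ with $c_0\in k$.

Suppose that $c_0=0$. Then $A_0\,dt$ is exact. Dividing by
$\prod_i(t-b_i)^p$, we get
$$\frac{dt}{\prod_i(t-b_i)^{p-e_i}}=du$$
for some $u\in k(t)$. By partial fractions, we can choose $u$ so that
$u(\infty)=0$ and so that each pole of $u$ has order one less than the
corresponding pole of $du$. There are at least two distinct $b_i$, so $u$
has degree at most $\nu-2<p$. The order of $u$ at $\infty$ is therefore
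prime to $p$, and $\ord_\infty(du)\leq\nu-3$. But the left side has order
$\nu-2$ at $\infty$. This contradiction shows that $c_0\neq0$.

For $i\neq j$ we have $e_i+e_j\geq2p-\nu\geq p$. If $b_i=b_j$, then
$(t-b_i)^p$ would divide $A_0$, and $\mc C(A_0\,dt)$ would vanish at $b_i$.
So the $b_i$ are distinct. Take $c=c_0^{-p}$.
\end{proof}

Let $Y$ be the smooth projective curve with function field $k(t,s)$, where
$s^{p-1}=A$. It is a cyclic cover of $\PP^1$, whose group $H$ has order
dividing $m$. Its ramification index is $r$ above $\infty$. Above $b_i$ it
is $r_i$ if $\theta_i\neq0$, and $1$ if $\theta_i=0$. The group $H$ acts on
$$\omega=dt/s$$
through a faithful character $\chi\colon H\to\F_p^\times$. The poles of
$\omega$ are the points above the $b_i$ with $\theta_i=0$. At each point
above $\infty$, it has order $h-1$. Since $\omega=A\,dt/s^p$, Lemma
\ref{Lcartier} gives $\mc C(\omega)=\omega$. Hence $\omega=d\phi_0/\phi_0$
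for some $\phi_0\in k(Y)^\times$.

Lift $c$ and the $b_i$ to elements $\tilde c$ and $\tilde b_i$ of $W$. The
same equation defines a tame $H$-cover $\mc Y\to\PP^1_W$, where $\mc Y$ is
smooth with special fiber $Y$. We keep the name $t$ for the coordinate on
$\PP^1_W$. It is important that the next lemma holds over $W$ itself.

\begin{lemma}\label{Lphi}
There is a rational function $\phi$ on $\mc Y$, which is a unit at the
generic point of $Y$, such that:
\begin{enumerate}[\rm (1)]
\item its reduction $\bar\phi$ satisfies $d\bar\phi/\bar\phi=\omega$;
\item $H$ acts through $\chi$ on the class of $\phi$ modulo $p$th powers;
\item modulo $p$, the divisor of $\phi$ is supported on the sections above
the $\tilde b_i$ with $\theta_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the $\chi$-eigenspace of $H^1(Y,\mc O_Y)$ is zero. By
Serre duality, it is dual to the space of regular differentials of the form
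$g(t)\,s\,dt$ with $g\in k(t)$. Regularity at the finite points allows $g$
at most simple poles at the $b_i$, and no other finite poles. So a nonzero
$g$ vanishes to order at most $N$ at $\infty$. Regularity above $\infty$
requires this order to exceed $N+1-\Theta$. As $\Theta<1$, we get $g=0$.

Let $\hat J=\ker(\Pic\mc Y\to\Pic Y)$. Since
$\Pic\mc Y=\varprojlim_j\Pic(\mc Y\otimes W/p^j)$, the group $\hat J$ is a
$\Z_p[H]$-module with a complete filtration whose graded pieces are
$H^1(Y,\mc O_Y)$. It is therefore killed by the idempotent of $\Z_p[H]$
attached to the Teichm\"uller lift of $\chi$. Choose $\epsilon\in\Z[H]$
congruent to this idempotent modulo $p$. Then
$\epsilon\hat J\subseteq p\hat J$.

The residues of $\omega$ are the orders of $\phi_0$ modulo $p$. So
$\dv(\phi_0)=D_0+pD_1$, with $D_0$ supported on the poles of $\omega$. Lift
$D_0$ to a combination $\tilde D_0$ of the sections in (3), and lift $D_1$
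to any combination $\tilde D_1$ of sections. The class of
$\tilde D_0+p\tilde D_1$ lies in $\hat J$. Hence
$$\epsilon(\tilde D_0+p\tilde D_1)-p\,\Xi=\dv(\phi_1)$$
for some function $\phi_1$ and some horizontal divisor $\Xi$ whose
restriction to $Y$ is principal. The reduction of $\phi_1$ is
$\phi_0^\epsilon$ times a $p$th power, so its logarithmic differential is
$\epsilon\omega=\omega$. Take $\phi=\phi_1^\epsilon$.
\end{proof}

Fix a point of $Y$ above $\infty$. The completed local ring of $\mc Y$ there
is $W[[\tau]]$, with $\tau^r=1/t$.

\begin{lemma}\label{Lunit}
In $\Frac(W[[\tau]])$, the function $\phi$ is the product of an element of
$W^\times$, a $p$th power, and a series $u=1+\sum_{i>h/p}u_i\tau^i$ with
coefficients in $W$. Here $u_h$ is a unit, and $p\mid u_i$ for $i<h$.
\end{lemma}

\begin{proof}
The ring $W[[\tau]]$ is factorial. So by Lemma \ref{Lphi}(3), there is such
a factorization with $u$ in the group $U=1+\tau W[[\tau]]$. The stabilizer
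$H_\infty\subseteq H$ of our point acts by $\tau\mapsto\zeta\tau$ with
$\zeta^r=1$. Since $\omega$ has order $h-1$, the restriction of $\chi$ to
$H_\infty$ is $\zeta\mapsto\zeta^h$. The group $U$ is a
$\Z_p[H_\infty]$-module. By Lemma \ref{Lphi}(2), replacing $u$ by its
projection to the $\chi$-eigenspace of $U$ changes it only by a constant in
$W^\times$ and a $p$th power. So we may assume that $u$ lies in this
eigenspace. The lowest-order term of $u-1$ then has exponent congruent to
$h$ modulo $r$. The same is true of $\bar u-1$, where $\bar u$ is the
reduction of $u$.

By (\ref{ETheta}), the least positive integer congruent to $h$ modulo $r$ is
$i_0=r(1-\Theta)$, and
$$pi_0-h=r(p+1-\nu)>0.$$
So $u-1$ involves only exponents $i\geq i_0>h/p$.

Let $i$ be the order of $\bar u-1$. Since $d\bar u/\bar u=\omega$, we have
$i\leq h$, with equality if $p\nmid i$. If $p\mid i$, then $i/p\equiv h$
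modulo $r$, because $p\equiv1$ modulo $r$. This gives $i\geq pi_0>h$, which
is impossible. So $i=h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pbase}]
Choose $R$ to contain a primitive $p$th root of unity $\zeta_p$, a $p$th
root of the constant in Lemma \ref{Lunit}, and an element $\xi$ with
$\xi^h=\lambda^p$, where $\lambda=\zeta_p-1$. Let $L$ be obtained by
adjoining $\phi^{1/p}$ to the function field of $\mc Y_K$. By parts (1) and
(2) of Lemma \ref{Lphi}, the extension $L/K(t)$ is Galois with group
$\Z/p\rtimes H$, and $H$ acts faithfully on $\Z/p$. We identify this group
with $F_{p,|H|}\subseteq G$, and obtain a $G$-torsor $\tilde\sigma$ over
$K(t)$. By part (3), its finite branch points are the $\tilde b_i$. The
inertia group at $\tilde b_i$ has order $p$ if $\theta_i=0$, and order $r_i$
otherwise. In both cases a generator has index $e_i$.

Put $\tau=\xi\tau_1$ and $T=\xi^rt$, so that $\tau_1^r=1/T$. For $h/p<i<h$,
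Lemma \ref{Lunit} gives
$$v(u_i\xi^i)\geq1+\frac{pi}{(p-1)h}>\frac{p}{p-1}=v(\lambda^p).$$
For $i>h$, the number $v(u_i\xi^i)$ also exceeds $v(\lambda^p)$, and it
tends to infinity with $i$. Hence $u=1+\lambda^p\psi$, where $\psi$ lies in
the $\pi$-adic completion of $R[\tau_1]$ and
$\psi\equiv u_h\tau_1^h\pmod\pi$.

Let $M$ be the completion of $K(T)$ at the prime $(\pi)$ of $R[T]$. The
field $M(\tau_1)$ is unramified over $M$. It contains $W[[\tau]]$, and hence
the function field of $\mc Y$. Moreover, $M(s)=M(\tau_1)$, because $s$ is
$\tau^{-h-r}$ times a power series in $1/t$, and $h$ is prime to $r$. So a
completion of $L$ above $(\pi)$ is $M(\tau_1,y)$, where $(1+\lambda y)^p=u$.
The equation $((1+\lambda y)^p-1)/\lambda^p=\psi$ is monic with integral
coefficients, and it reduces to
$$y^p-y=\bar u_h\tau_1^h.$$

Thus $\tilde\sigma$ is unramified at $(\pi)$. Its restriction $\tilde\rho$
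to $\Frac(R[[T]])$ is a model of a wild local $G$-cover $\rho_1$, and
$d(\rho_1)=(p-1)(1+h/r)=d$. The branch points of $\tilde\rho$ in the open
unit disc are the points $T=\xi^r\tilde b_i$. So (\ref{Eindex}) gives
$d(\tilde\rho)=\sum_ie_i=d$. By Lemma \ref{Ldiff}, $\tilde\rho$ is a lift of
$\rho_1$. By Corollary \ref{Conlyd}, $\rho$ lifts as well.
\end{proof}

\section{Proofs of Theorems \ref{Taff} and \ref{Tseven}}\label{Sproofs}

\begin{prop}\label{Pcrit}
A wild local $F_{p,m}$-cover $\rho$ lifts if and only if $d(\rho)\in\mc S$.
If $m\in\{1,2,3,4,6\}$, then $F_{\ell,m}$ is locally Oort for every $p$.
\end{prop}

\begin{proof}
If $\rho$ lifts, then $d(\rho)\in\mc S$ by (\ref{Eindex}) and Lemma
\ref{Ldiff}. The converse follows by strong induction on $d(\rho)$, for all
$k$ at once. If $\nu\leq p$ we use Proposition \ref{Pbase}, and if
$\nu\geq p+2$ we use Proposition \ref{Psplit}.

For the second statement, first let $\ell\neq p$, with $m$ arbitrary. A
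nontrivial $p$-subgroup of $F_{\ell,m}$ has a unique fixed point, so its
normalizer is cyclic. Thus every local $F_{\ell,m}$-cover has cyclic image,
and it lifts by Theorem \ref{Tknown} and Lemma \ref{Lperm}(1).

Now let $\ell=p$. By Lemma \ref{Lnormal}, a wild cover has
$d(\rho)=\mu j$ for an integer $j>m$. For $m=1,2,3,4,6$, the set
$\mu^{-1}\mc I$ is respectively $\{1\}$, $\{1,2\}$, $\{2,3\}$, $\{2,3,4\}$
and $\{3,4,5,6\}$. In each case, the monoid it generates contains all
integers greater than $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Taff}]
Parts (1) and (2), and the ``if'' direction of (3), follow from Corollary
\ref{Clg} together with Proposition \ref{Pcrit} and its proof.

Suppose that $m\notin\{1,2,3,4,6\}$. Consider the cover
$z\mapsto z(z^\mu-1)^m$ of $\PP^1$. Setting $z=y^m$ shows that its Galois
closure is $y\mapsto(y^p-y)^m$. So its monodromy group is $F_{p,m}$, and its
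different exponent at $\infty$ is $d=(p-1)(1+1/m)$. Since $m>2$, we have
$p-1<d<3(p-1)/2$. So an expression for $d$ as a sum of elements of $\mc I$
would have exactly two terms. It would give $\theta_1+\theta_2=1-1/m$, where
each $\theta_i$ is zero or the reciprocal of a divisor $r_i>1$ of $m$. If
such a sum is less than $1$, then it is at most $5/6$. So $m\leq6$, and
hence $m=5$. But then $\theta_1+\theta_2\leq2/5$. Therefore $d\notin\mc S$,
and the cover does not lift with its monodromy.
\end{proof}

The local result also applies to nonsolvable groups of degree $p$.

\begin{corollary}\label{Cdegp}
Let $f$ be a cover of degree $p$ with any monodromy group $G$. Let $pm$ be
the order of the normalizer of a Sylow $p$-subgroup of $G$. Then $f$ lifts
with its monodromy if $m\in\{1,2,3,4,6\}$, or if the different exponent at
every wildly ramified point is at least $(p-1)(m-2)$.
\end{corollary}

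\begin{proof}
The image of a wild local $G$-cover normalizes a Sylow $p$-subgroup, so we
may regard it as a local $F_{p,m}$-cover. The monoid $\mu^{-1}\mc S$
contains $m$ and $m-1$, and hence every integer that is at least
$(m-1)(m-2)$. Apply Proposition \ref{Pcrit} and Corollary \ref{Clg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tseven}]
We first show that every subgroup of $S_6$ is locally Oort. After adding
fixed points, this covers all degrees at most $6$. It suffices to lift a
wild local cover $\rho$ as an $I$-cover, where $I\subseteq S_6$ is its
image. Let $P\neq1$ be the normal Sylow $p$-subgroup of $I$, and recall that
$I/P$ is cyclic. We use Theorem \ref{Tknown} and Lemma \ref{Lperm} without
further comment.

If $p=5$, then $I$ is $F_{5,m}$ acting on five of the letters, with
$m\mid4$. Proposition \ref{Pcrit} applies.

Let $p=2$. The subgroups of $S_4$ with a normal Sylow $2$-subgroup are
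cyclic or isomorphic to $\Z/2\times\Z/2$, $D_4$ or $A_4$. These are all
local Oort groups. If $I\subseteq S_4\times S_2$, then $I$ either is
isomorphic to such a subgroup or is the product of one with $S_2$. In both
cases we are done. Suppose that $I$ preserves no two-element set. As $I$
permutes the $P$-orbits of each size, $P$ must have three orbits of size
two, and $I$ permutes them cyclically. So $I\subseteq\Z/2\wr\Z/3$, and $P$
is a nonzero $\Z/3$-submodule of $\F_2^3$. Thus $I$ is isomorphic to $\Z/6$
or $A_4$, or it equals $\Z/2\wr\Z/3$. Again we are done.

Let $p=3$. If $|P|=3$, then the normalizer of $P$ is isomorphic to
$S_3\times S_3$, so $I$ is cyclic or isomorphic to $D_3$. If $|P|=9$, the
normalizer is $S_3\wr S_2$, and its quotient by $P$ is $S_2\wr S_2$. This
quotient has five conjugacy classes of cyclic subgroups. Three of them give
the groups $\Z/3\times\Z/3$, $S_3\times\Z/3$ and $\Z/3\wr\Z/2$, which are
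locally Oort. The other two give
$$I_2=(S_3\times S_3)\cap A_6\qquad\text{and}\qquad
I_4=(S_3\wr S_2)\cap A_6,$$
with $|I_j/P|=j$. For these, note that the quadratic subextension of a
Galois lift of an $S_3$-extension is $R[[T]][\sqrt{T-b}]$ for some
$b\in\pi R$. A translation of $T$ makes $b=0$ and does not change the
reduction. If $I=I_2$, we lift both $S_3$-extensions in this way. Their sign
characters then agree, so the lift takes values in $I_2$. If $I=I_4$, then
$\rho$ is given by an $S_3$-extension of $k((t^{1/2}))$. We lift it in this
way over $R[[T^{1/2}]]$, and obtain a lift of $\rho$ as an
$S_3\wr S_2$-cover. Its image contains $I_4$. Modulo $P$, its image is the
Galois group of $T^{1/4}$, which has order $4$. So its image is $I_4$.

Finally, the transitive groups of degree $7$ are the $F_{7,m}$ with
$m\mid6$, together with $\mathrm{PSL}_3(\F_2)$, $A_7$ and $S_7$. By
Propositions \ref{Palt} and \ref{Pcrit}, only $\mathrm{PSL}_3(\F_2)$
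remains. The image $I$ of a local cover is solvable, so it lies in a maximal
subgroup. The maximal subgroups are conjugate to $F_{7,3}$ or isomorphic to
$S_4$. In the first case, Proposition \ref{Pcrit} applies. In the second,
$I$ is cyclic, or $p=3$ and $I\cong D_3$, or $p=2$ and $I$ is isomorphic to
$\Z/2\times\Z/2$, $D_4$ or $A_4$. So $I$ is a local Oort group. The theorem
now follows from Corollary \ref{Clg}.
\end{proof}

\begin{remark}\label{Rlattes}
The values $m=3,4,6$ in Theorem \ref{Taff}(3) come from the Euclidean
triangle groups. For $d=(p-1)(1+1/m)$, the cover $Y\to\PP^1$ of
\S\ref{Sbase} has ramification indices $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
So $Y$ has genus one, and the lift we construct comes from an isogeny of
degree $p$ between elliptic curves with extra automorphisms.
\end{remark}

\begin{question}
Which primitive groups are Oort permutation groups for every $p$? Our
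results do not settle this even in prime degree. For instance, we do not
know the answer for the Mathieu groups $M_{11}$ and $M_{23}$.
\end{question}

\end{document}
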